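\documentclass[onecolumn,12pt,journal,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\DeclareMathOperator{\rank}{rank}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Adv}{\textsc{Advance}}
\newcommand{\Blk}{\textsc{Block}}

\begin{document}

\title{\Large Faster Algorithms for Wireless Information Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear deterministic model of Avestimehr, Diggavi and Tse describes broadcast and interference in a wireless relay network by linear maps over a finite field. Its unicast capacity $C$ is the smallest rank of a source-destination cut. Ebrahimi and Fragouli showed that $C$ linearly independent paths, which achieve this rate with one-symbol relaying, can be found in polynomial time. For $\Lambda$ layers with at most $n$ inputs and $n$ outputs each, the best earlier bounds known to us are $O(\Lambda n^3\log n)$ and $\tO((\Lambda n)^{2.62})$ for deterministic algorithms and $\tO((\Lambda n)^\omega)$ for randomized ones, where $\omega$ is the exponent of matrix multiplication.

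We give a deterministic algorithm that improves both deterministic bounds by a polynomial factor whenever $\Lambda\le n^{1-\epsilon}$. For bounded $\Lambda$ it runs in time $\tO(n^2\sqrt C)$. In particular, it solves linear matroid intersection for $n\times n$ matrices in time $\tO(n^{2.5})$, lowering the exponent $2.62$ of Gabow and Xu. We also give a zero-error randomized algorithm with expected time $\tO(\Lambda n^2C^{\omega-2})$ for every $\Lambda$. Up to logarithmic factors, this is at most the cost of one Gaussian elimination per layer.
\end{abstract}

\section{Introduction}

In a wired network, each edge carries its symbol without disturbing the others, and the largest rate between two nodes is attained by edge-disjoint paths. In a wireless network, a transmission is heard by several receivers, and each receiver hears a superposition of transmissions. Disjoint paths may then deliver the same information twice.

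Avestimehr, Diggavi and Tse \cite{adt} captured these effects in a model (the ADT model) where received symbols are fixed linear combinations of transmitted ones. They proved that the unicast capacity $C$ equals the minimum rank of a cut. They also showed that time expansion reduces the study of achievable rates to layered networks, which are the networks considered here.

Amaudruz and Fragouli \cite{af}, and in full generality Ebrahimi and Fragouli \cite{ef}, made this theorem constructive. Their algorithm finds $C$ linearly independent (LI) paths, so that a relay only has to forward some of the symbols it receives. Yazdi and Savari \cite{ys} obtained another polynomial algorithm, and Shi and Ramamoorthy \cite{sr} accelerated the path-augmenting one. Goemans, Iwata and Zenklusen \cite{giz} reduced the problem to matroid union and to matroid intersection. Their reduction makes the linear matroid intersection algorithms of Gabow and Xu \cite{gx} and Harvey \cite{harvey} available; see \cite{terao} for a recent account of that problem. Table~\ref{tab} compares the resulting bounds with ours.

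\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}\hline
Algorithm & Type & Operations\\\hline
Ebrahimi and Fragouli \cite{ef} & deterministic & $O(\Delta NC^5)$\\
Shi and Ramamoorthy \cite{sr} & deterministic & $O(NC^4+\Delta NC^3)$\\
Goemans, Iwata and Zenklusen \cite{giz} & deterministic & $O(\Lambda n^3\log n)$\\
\cite{giz} with Gabow and Xu \cite{gx} & deterministic & $\tO((\Lambda n)^{2+1/(4-\omega)})$\\
Theorem~\ref{th1} & deterministic & $\tO(\Lambda n^2\min\{C,\mu^{\omega-2}\sqrt{\Lambda C}\})$\\\hline
\cite{giz} with Harvey \cite{harvey} & randomized & $\tO((\Lambda n)^\omega)$\\
Theorem~\ref{th2} & randomized, zero error & $\tO(\Lambda n^2C^{\omega-2})$\\
Theorem~\ref{th2} & randomized & $\tO(C|E|+NC^{\omega-1})$\\\hline
\end{tabular}
\caption{\small Running times. Here $N$ is the total number of inputs and outputs, $E$ the set of channels, $\Delta$ the largest outdegree of an input, and $\mu=\min\{\Lambda,\lceil\sqrt{C/\Lambda}\,\rceil\}$.}
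\label{tab}
\end{table}

To see where the difficulty lies, suppose that $\Lambda$ is bounded. In a dense wired network with unit node capacities, shortest augmenting paths give a maximum flow after $O(\sqrt n)$ phases, each of cost $O(n^2)$ \cite{hk,et}. Cunningham \cite{cun} showed that the bound on the number of phases survives for matroids. The cost of a phase does not. Reversing an edge of a graph is a local operation, whereas its counterpart here is a pivot, which can alter every entry of a matrix. Even with fast matrix multiplication, the exponent in \cite{gx} exceeds $5/2$ unless $\omega=2$. We show that most of these updates can be postponed, so that $\omega\le5/2$ already gives the exponent $5/2$.

Several of our ingredients are known. The view of the network as a chain of linking systems is from \cite{giz}. Our labels are a form of Frank's weight splitting \cite{frank}, and Lemma~\ref{ltime} is a version of Cunningham's bound on path lengths. Within a phase we use preflows \cite{karzanov}, much like the partial augmenting sets of Chakrabarty et al.\ \cite{clssw}. The main new steps are the postponed update of Lemma~\ref{lband} and the recursion built on it. The randomized algorithm is simpler. It combines random linear coding, used for ADT networks in \cite{adt,keym} and for graph connectivity in \cite{cll}, with a separate call to Harvey's algorithm at each layer. For linear matroid intersection itself, a sharper randomized bound for sparse or low-rank inputs is given in \cite{ckl}.

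Section~\ref{sec1} fixes the model and the notation. Section~\ref{sec2} presents the two algorithms, works through an example, and establishes correctness and running times. Section~\ref{sec3} states what remains open.

\section{Model and Definitions}\label{sec1}

We write $A(I,J)$ for the submatrix of $A$ with rows $I$ and columns $J$. The empty matrix is nonsingular.

\begin{definition}
{\em (Layered Deterministic Network).} The nodes are arranged in layers $1,\dots,\Lambda$. The first layer consists of the source $S$ and the last of the destination $D$. A node transmits on its {\em inputs} and receives on its {\em outputs}; both are called {\em ports}. A layer has at most $n$ inputs and at most $n$ outputs. For $i<\Lambda$ we are given a matrix $T_i$ over $\mathbf F_q$, with a row for each input of layer $i$ and a column for each output of layer $i+1$. Its nonzero entries are the {\em channels}. \hfill$\square$
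\end{definition}

\begin{definition}
{\em (Cut and Cut-Value).} An $S$--$D$ cut is a set of nodes that contains $S$ but not $D$. Its value is the sum over $i$ of the rank of the submatrix of $T_i$ formed by the inputs inside the set and the outputs outside it. The minimum value is denoted by $C$. \hfill$\square$
\end{definition}

\begin{definition}
{\em (LI-Paths).} An $S$--$D$ path consists of one channel of each $T_i$, with consecutive channels meeting at a node. A set of $K$ paths is LI if, for every $i$, the ports of its channels in $T_i$ index a nonsingular $K\times K$ submatrix. \hfill$\square$
\end{definition}

We count field operations and elementary operations on indices. The notation $\tO$ hides powers of $\log(\Lambda n)$, and in running times we assume $C\ge1$. Fix $\omega\in(2,5/2]$ such that $m\times m$ matrices can be multiplied in $O(m^\omega)$ operations. One may take $\omega=2.372$ \cite{alman}. Put
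\[
\gamma=\omega-2\le 1/2 .
\]
We use two standard consequences \cite{imh}. In an $a\times c$ matrix, Gaussian elimination costs $O(ac\min\{a,c\}^\gamma)$; in particular, a nonsingular submatrix can be extended to a maximal one at this cost. Pivoting on a nonsingular $s\times s$ submatrix costs $O(acs^\gamma)$.

A relay can connect any set of its outputs to any equally large set of its inputs. We model this by a Cauchy matrix $(1/(\alpha_y-\beta_x))$, with rows indexed by the outputs $y$ of the relay and columns by its inputs $x$. All square submatrices of such a matrix are nonsingular. It needs $2n$ distinct field elements. If $q<2n$, we pass to the smallest extension field of size at least $2n$. This field has fewer than $4n^2$ elements and can be constructed by exhaustive search in $\tO(n^2)$ operations. The extension changes no rank and slows arithmetic only by a polylogarithmic factor.

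Let $R_i$ be the direct sum of the Cauchy matrices of layer $i$. The network becomes a chain of $L=2\Lambda-3$ matrices
\[
(A_1,\dots,A_L)=(T_1,R_2,T_2,\dots,R_{\Lambda-1},T_{\Lambda-1}).
\]
The rows of $A_k$ form a set $P_{k-1}$ of at most $n$ ports, and its columns form the next such set $P_k$.

\begin{definition}
{\em (Flow).} A flow of value $K$ is a set $X$ of ports, called {\em used}, such that each $X_k=X\cap P_k$ has size $K$ and each $A_k(X_{k-1},X_k)$ is nonsingular. The unused ports of $P_0$ are {\em starts}, and the unused ports of $P_L$ are {\em ends}. \hfill$\square$
\end{definition}

The nonzero entries of a nonsingular matrix contain a perfect matching. Hence the flows of value $K$ are exactly the port sets of $K$ LI paths.

Let $\Gamma_k=P_{k-1}\cup P_k$, and associate with $e\in\Gamma_k$ the corresponding column $a_k(e)$ of $[\,\mathrm{Id}\mid A_k\,]$. A set $X$ is a flow if and only if, for every $k$, the set
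\[
B_k=(P_{k-1}\setminus X)\cup(P_k\cap X)
\]
indexes a basis of the column space of this matrix.

\begin{definition}
{\em (Tableau).} For a flow $X$, the matrix $M_k$ has rows $B_k$ and columns $\Gamma_k\setminus B_k$, and its column $v$ lists the coordinates of $a_k(v)$ in the basis $B_k$. The tableau $M$ is the direct sum of the $M_k$. A pair $(u,v)$ with $M(u,v)\ne0$ is an {\em arc}. \hfill$\square$
\end{definition}

Each $M_k$ has at most $n$ rows and $n$ columns. A port of $P_1\cup\dots\cup P_{L-1}$ indexes exactly one row and one column of $M$. Starts and used ports of $P_L$ index only a row, while ends and used ports of $P_0$ index only a column. We regard the missing rows and columns as zero.

\begin{definition}
{\em (Labeling and Band).} A labeling at time $t$ assigns to each port an integer $\ell\in[0,t]$, so that starts have label $t$, ends have label $0$, and the {\em slack}
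\[
s(u,v)=\ell(v)+1-\ell(u)
\]
is nonnegative on every arc. An arc of slack zero is {\em tight}. The {\em band of width $W$} consists of the entries of the matrices $M_k$ whose slack lies in $[0,W)$. \hfill$\square$
\end{definition}

We call the set $V_i$ of ports with label $i$ a {\em level}, and put $G_i=M(V_i,V_{i-1})$. The matrices $G_i$ together form the band of width one. Each is block diagonal, with one block from each $M_k$.

\section{The Unicast Algorithms}\label{sec2}

\subsection{Main idea}

At time $t$, the deterministic algorithm augments the flow along tight arcs for as long as it can. It then raises some labels by one and moves to time $t+1$. Only the band of width one is consulted in this step.

A slack changes by at most one per unit of time. An entry of slack $\tau$ is therefore not needed for the next $\tau$ steps, and we do not update it before then. When we do update it, we can ignore all pivots except those within $O(\tau)$ levels of the entry. An augmenting path has only one port in each level, however long it is.

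In the critical case, $\Lambda$ is bounded and there are about $\sqrt n$ steps, each adding one path of length about $\sqrt n$. In $\tau$ steps, only $O(\tau^2)$ pivots are relevant to any one part of the band. Applying them together costs $O(n^2\tau^{2\gamma})=O(n^2\tau)$, which is $O(n^2)$ per step.

The randomized algorithm needs no augmentation. A backward pass summarizes, by one random matrix per layer, which sets of ports can still be continued to $D$. A forward pass then chooses the used ports layer by layer.

\subsection{Algorithm Description}

The deterministic algorithm begins at time $0$ with the empty flow and all labels zero, so that $M_k=A_k$. It calls $\Adv(\tau_0)$, where $\tau_0$ is the least power of two greater than $9Ln$.

A call $\Adv(\tau)$ receives a flow, a labeling at some time $t$, and its own copy of the band of width $4\tau$. It returns a flow and a labeling at time $t+\tau$, in which every label has grown by an amount between $0$ and $\tau$. It returns no part of the tableau.

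\subsection*{Steps of $\Adv(\tau)$}

\begin{enumerate}
\item For each port $v$, let $\sigma(v)$ be the minimum of $\tau$ and the least total slack of a path of arcs from a start to $v$. Compute $\sigma$ from the band by Dijkstra's algorithm. If $\sigma(v)=\tau$ for all ends $v$, add $\tau-\sigma(v)$ to the label of every port $v$ and return. Otherwise the call is {\em active} and continues.
\item If $\tau=1$, run \Blk{} and return.
\item If $\tau=2h$, call $\Adv(h)$. From the stored band of width $8h$, compute the band of width $4h$ for the new flow and labels, as in Lemma~\ref{lband}. Then call $\Adv(h)$ again.
\end{enumerate}

\subsection*{Steps of \Blk}

This procedure grows many partial paths at once. It keeps sets $Y_i^+\subseteq Y_i\subseteq V_i$, initially empty. The set $Y_i$ holds the ports reached at level $i$, and $Y_i^+$ holds those that have been continued to level $i-1$. For $i\ge1$, the ports of $Y_i\setminus Y_i^+$ are {\em pending}. Each port of $V_i$ is {\em live} or {\em dead}. At first, the dead ports are the ports of level $0$ that are not ends.

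Let $f$ be the number of paths added so far in this run, and put
\[
b(f)=\left\lceil\max\{\sqrt{f+1},\,(f+1)/L\}\right\rceil .
\]
Repeat the following steps.
\begin{enumerate}
\item Add live starts to $Y_t$ until $|Y_t|=b(f)$ or none is left outside $Y_t$. If $Y_t$ is empty, raise the label of every dead port by one and stop.
\item If $|Y_0|<|Y_t|/2$, perform a {\em round}. That is, for $i=t,\dots,1$, if level $i$ has a pending port, perform this {\em push}:
\begin{enumerate}
\item Take the submatrix of $G_i$ with rows $Y_i$ and all live columns. In it, extend $G_i(Y_i^+,Y_{i-1})$ to a maximal nonsingular submatrix $G_i(I,J)$.
\item Declare the ports of $Y_i\setminus I$ dead. Set $Y_i=Y_i^+=I$ and $Y_{i-1}=J$.
\item If $i<t$, shrink $Y_{i+1}^+$ so that $G_{i+1}(Y_{i+1}^+,Y_i)$ is square and nonsingular.
\end{enumerate}
\item Otherwise, perform a {\em commit}. Put $Y_0^*=Y_0$. For $i=1,\dots,t$ choose $Y_i^*\subseteq Y_i^+$ with $G_i(Y_i^*,Y_{i-1}^*)$ square and nonsingular. Update the flow and the matrices $G_i$ as in Proposition~\ref{paug}. Remove $Y_i^*$ from $V_i$, $Y_i$ and $Y_i^+$ for the rest of this run.
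\end{enumerate}

\subsection*{Steps of the randomized algorithm}

Here we work in an extension field $\mathbf F$ with at least $(\Lambda n)^3$ elements. Start with $\kappa=1$ and repeat the following {\em trial}.
\begin{enumerate}
\item Let $A_0$ be a $\kappa\times|P_0|$ Cauchy matrix and $H_L$ a $|P_L|\times\kappa$ Cauchy matrix. Draw $\xi_e\in\mathbf F$ independently and uniformly for all ports $e$, and let $\Xi_k=\mathrm{diag}(\xi_e:e\in P_k)$. Compute
\[
H_{k-1}=A_k\Xi_kH_k\qquad(k=L,\dots,0).
\]
Find a maximal nonsingular submatrix $H_{-1}(X_{-1},J)$, and let $K$ be its order.
\item For $k=0,\dots,L$, find a set $X_k\subseteq P_k$ of size $K$ such that both $A_k(X_{k-1},X_k)$ and $H_k(X_k,J)$ are nonsingular. This gives a flow $X=X_0\cup\dots\cup X_L$.
\item If $K=\kappa$, double $\kappa$. Otherwise compute the tableau of $X$, and stop if no end can be reached from a start along arcs.
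\end{enumerate}
Step 2 uses Harvey's theorem \cite{harvey}: given two $r\times m$ matrices with $r\le m$, a largest set of column indices that is independent in both can be found with high probability in $\tO(mr^{\omega-1})$ operations. We check each answer and repeat the call if it fails.

\subsection*{Two Propositions Used in the Algorithms}

Call a set $Z$ of ports {\em separating} if it contains every start and no end. Write $\bar Z$ for its complement.

\begin{proposition}\label{pcut}
Let $X$ be a flow of value $K$. Then $C-K$ is the minimum of $\rank M(Z,\bar Z)$ over all separating sets $Z$. From a separating set that no arc leaves, one obtains an $S$--$D$ cut of value $K$ in linear time.
\end{proposition}

\begin{IEEEproof}
Replacing a separating set $Z$ by $(Z\cup P_0)\setminus P_L$ adds no nonzero row or column to $M(Z,\bar Z)$. So we may assume that $P_0\subseteq Z$ and $P_L\subseteq\bar Z$. Put
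\[
\mathrm{val}(Z)=\sum_{k=1}^L\rank A_k(P_{k-1}\cap Z,\,P_k\setminus Z).
\]
Computing the dimension of the span of $\{a_k(e):e\in\Gamma_k\setminus Z\}$ in the two bases $P_{k-1}$ and $B_k$ gives
\[
|P_{k-1}\setminus Z|+\rank A_k(P_{k-1}\cap Z,\,P_k\setminus Z)=|B_k\setminus Z|+\rank M_k(Z,\bar Z).
\]
The differences $|B_k\setminus Z|-|P_{k-1}\setminus Z|=|X_k\setminus Z|-|X_{k-1}\setminus Z|$ sum to $K$. Hence $\mathrm{val}(Z)=K+\rank M(Z,\bar Z)$.

If $Z$ splits no relay, then $\mathrm{val}(Z)$ is the value of the corresponding $S$--$D$ cut. It remains to show that a split can be removed without increasing $\mathrm{val}(Z)$. A relay with $a$ outputs in $Z$ and $c$ inputs in $\bar Z$ contributes $\min\{a,c\}$ through its Cauchy matrix. If $a\le c$, move all its ports to $\bar Z$. This removes the contribution, adds $a$ columns to one of the other submatrices, and deletes rows from another. If $a>c$, move all its ports to $Z$. This removes the contribution, adds $c$ rows, and deletes columns. In neither case does $\mathrm{val}(Z)$ increase.
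\end{IEEEproof}

\begin{proposition}\label{paug}
Consider a flow $X$ with a labeling at time $t$. Let $Y_i^*\subseteq V_i$, $0\le i\le t$, be sets of equal size $g$, where $Y_t^*$ consists of starts, $Y_0^*$ consists of ends, and every $G_i(Y_i^*,Y_{i-1}^*)$ is nonsingular. Let $Y^*$ be their union. Then the symmetric difference $X\triangle Y^*$ is a flow whose value is larger by $g$, and the same labels form a labeling for it. In the new tableau, no tight arc meets $Y^*$. On the other ports, $G_i$ is replaced by its Schur complement with respect to $G_i(Y_i^*,Y_{i-1}^*)$.
\end{proposition}

\begin{IEEEproof}
For $i=t,\dots,1$ in turn, exchange the rows $I=Y_i^*$ for the columns $J=Y_{i-1}^*$ in the direct sum of the $M_k$. Every row and column keeps the label of its port. With $Q=M(I,J)^{-1}$, one exchange gives
\[
\begin{aligned}
M'(u,v)&=M(u,v)-M(u,J)\,Q\,M(I,v), &\quad M'(u,I)&=-M(u,J)\,Q,\\
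M'(J,v)&=Q\,M(I,v), & M'(J,I)&=Q,
\end{aligned}
\]
where $u$ and $v$ range over the other rows and columns. Now $M(u,J)\ne0$ implies $\ell(u)\le i$, and $M(I,v)\ne0$ implies $\ell(v)\ge i-1$. Three facts follow. Entries of negative slack remain zero. Nonzero entries in the new rows and columns have positive slack. Among the other entries of slack zero, only those of $G_i$ change, and they change to the Schur complement.

In particular, the pivot blocks of the later exchanges are unaffected. Also, a zero row or column of any $G_j$ stays zero in a Schur complement. At the end, each port of $Y^*$ has changed its membership in $B_k$ for every $k$ with that port in $\Gamma_k$. The new bases are therefore those of $X\triangle Y^*$, which is a flow with $g$ more ports in $P_0$.
\end{IEEEproof}

\subsection{Example}

\begin{example}\label{ex}
{\em Single-port relays.} Let $\Lambda=3$, and let each relay have one output and one input. Then $R_2$ is diagonal and can be dropped from the chain. The sets of relays used by flows are exactly the sets of columns that are independent in both $T_1$ and $T_2^{\top}$. Thus this case is linear matroid intersection.

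For instance, take inputs $x_1,x_2$ at $S$, relays $e_1,e_2,e_3$, outputs $y_1,y_2$ at $D$, and
\[
T_1=\begin{pmatrix}1&1&0\\0&0&1\end{pmatrix},\qquad
T_2^{\top}=\begin{pmatrix}1&0&1\\0&1&0\end{pmatrix}
\]
over $\mathbf F_2$. At time $2$, the three groups have labels $2$, $1$ and $0$. Suppose that \Blk{} first commits $x_1,e_1,y_1$. It then pushes from $x_2$ to $e_3$, whose remaining row in $G_1$ is zero. Both ports die, and their labels rise.

The commit has created the arcs $(e_3,e_1)$ and $(e_1,e_2)$. Both had slack one at time $2$, so \Blk{} did not compute them. They are computed later, in Step 3 of an enclosing call. At time $4$, the ports $x_2,e_3,e_1,e_2,y_2$ have labels $4,3,2,1,0$. Committing them releases $e_1$ and leaves the LI paths $x_1,e_2,y_2$ and $x_2,e_3,y_1$. \hfill$\square$
\end{example}

\subsection{Main Results}

\begin{theorem}\label{th1}
In every layered linear deterministic network, the deterministic algorithm identifies $C$ LI paths and an $S$--$D$ cut of value $C$. It uses
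\[
\tO\!\left(\Lambda n^2\min\left\{C,\ \mu^{\omega-2}\sqrt{\Lambda C}\right\}\right)
\]
operations, where $\mu=\min\{\Lambda,\lceil\sqrt{C/\Lambda}\,\rceil\}$.
\end{theorem}

With $\omega=2.372$, this bound is at most $\tO(\Lambda^{1.88}n^2\sqrt C)$. For $\Lambda\le n$ it is also at most $\tO(\Lambda n^3(\Lambda/n)^{0.31})$.

\begin{IEEEproof}
We check by induction on $\tau$ that $\Adv(\tau)$ returns a flow and a labeling as specified. Suppose that it returns in Step 1. The labels of the starts grow by $\tau$, and those of the ends do not change. The new slack of an arc is $s(u,v)+\sigma(u)-\sigma(v)$, which is nonnegative by the triangle inequality. Step 2 is covered by Lemma~\ref{lblock}. In Step 3, Lemma~\ref{lband} supplies the band needed by the second call, so the induction hypothesis applies to both calls.

The algorithm therefore ends with a labeling at time $\tau_0>9Ln$. Lemma~\ref{ltime} yields a separating set that no arc leaves. By Proposition~\ref{pcut}, the flow has value $C$ and we obtain a cut of that value. The operations are counted in Proposition~\ref{pdet}.
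\end{IEEEproof}

Finiteness of the field was used only to construct the Cauchy matrices, and Example~\ref{ex} does not need them. This gives the following.

\begin{corollary}
Given two matrices over any field, each with $n$ columns and at most $n$ rows, a largest set of column indices that is independent in both can be found deterministically in $\tO(n^{5/2})$ operations.
\end{corollary}

\begin{lemma}\label{lblock}
\Blk{} ends with a flow and a labeling at time $t+1$, in which each label has grown by $0$ or $1$. If it adds $F\ge1$ paths, it uses $\tO(Ln^2\sqrt F\,\min\{L,\sqrt F\}^\gamma)$ operations.
\end{lemma}

\begin{IEEEproof}
The ports of the sets $Y_i$ are always live. We claim that the following hold for $1\le i\le t$ after every push and every commit.
\begin{enumerate}
\item[(I1)] $G_i(Y_i^+,Y_{i-1})$ is square and nonsingular.
\item[(I2)] Restricted to the live columns, every dead row of $G_i$ lies in the span of the rows $Y_i$.
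\end{enumerate}
Both hold initially and are preserved by adding starts. By (I1), any subset of the columns $Y_{i-1}$ is independent on the rows $Y_i^+$. Hence the row sets required in Steps 2(c) and 3 exist.

A push at level $i$ restores (I1) by construction. On the live columns, the rows $I$ span the old rows $Y_i$, so (I2) holds at level $i$. At level $i+1$, the set $Y_{i+1}$ is unchanged and the set of live columns can only shrink. At level $i-1$, the set $Y_{i-1}$ can only grow. Thus (I2) is preserved.

A commit preserves (I1), because a Schur complement within a nonsingular matrix is nonsingular. The pivot columns $Y_{i-1}^*$ are live. So taking the Schur complement acts as one linear map on all rows restricted to the live columns, and this map sends the rows $Y_i^*$ to zero. This preserves (I2).

When \Blk{} stops, every remaining start is dead, and (I1) shows that all $Y_i$ are empty. By (I2) and Proposition~\ref{paug}, every tight arc from a dead port leads to a dead port. No end is ever dead. Raising the labels of the dead ports therefore gives a labeling at time $t+1$.

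{\em Cost of the rounds.} Call the treatment of one pending port in a push a {\em move}. Each move either kills a port or accounts for one new port of $Y_{i-1}$. A port leaves $Y_i$ only by dying or by being committed, and it never returns. So there are $O(Ln)$ moves in all.

Let $p=|Y_t|$ at the beginning of a round. By (I1), level $i$ has $|Y_i|-|Y_{i-1}|$ pending ports. Hence all $Y_i$ have size at most $p$ during the round, and more than $p/2$ ports are pending at its beginning. Each of them stays pending until its level is pushed. The round therefore makes $m>p/2$ moves.

A push needs to work only in the diagonal blocks of $G_i$ that have a pending row, and in those of $G_{i+1}$ that lose a column. A block with $c$ columns costs $O(cp^{1+\gamma})$. The round touches at most $2m$ blocks, each at most twice. A block has at most $n$ columns, and all blocks together have at most $Ln$. If we keep a sorted list of the levels with pending ports, the round costs $\tO(\min\{m,L\}\,np^{1+\gamma})$. This is $\tO(np^\gamma\min\{p,L\})$ per move.

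Put $\nu=\min\{L,\sqrt F\}$. Then $p\le b(F)=O(F/\nu)$ and $\min\{b(F),L\}=O(\nu)$. So all rounds together cost
\begin{equation}\label{eqblock}
\tO\!\left(Ln^2\,\nu\,(F/\nu)^\gamma\right).
\end{equation}

{\em Cost of the commits.} A commit costs $O(Ln^2b(F)^\gamma)$. If $|Y_t|=b(f)$, it adds at least $b(f)/2$ paths. There are thus $O(\nu)$ such commits while $f+1$ lies between two consecutive powers of two. Once Step 1 leaves $|Y_t|<b(f)$, the set $Y_t$ never grows again, and each further commit at least halves it. Hence there are $\tO(\nu)$ commits, and (\ref{eqblock}) bounds their cost too.

Finally, $\nu\le\sqrt F$ and $\gamma\le1/2$ give $\nu^{1-2\gamma}\le F^{1/2-\gamma}$, that is, $\nu(F/\nu)^\gamma\le\sqrt F\,\nu^\gamma$.
\end{IEEEproof}

The next lemma is the central step. It recovers part of the new tableau from part of the old one, without replaying the intermediate pivots.

\begin{lemma}\label{lband}
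Suppose that a call $\Adv(h)$ adds $F$ paths and changes the basis $B_k$ to $B_k'$. Given the old band of width $8h$ in $M_k$, the new band of width $4h$ in $M_k'$ can be computed in $\tO(n^2(1+\rho_k)^\gamma)$ operations, where
\[
\rho_k=\min\{10hF,\ |B_k\triangle B_k'|\}.
\]
\end{lemma}

\begin{IEEEproof}
We drop the index $k$ and mark new quantities by a prime. For $e\in\Gamma$, define the weight $w(e)=\ell(e)-1$ if $e\in B$, and $w(e)=\ell(e)$ otherwise. Define $w'$ from $\ell'$ and $B'$ in the same way. The slack of an entry $(u,v)$ is $w(v)-w(u)$. Since arcs have nonnegative slack,
\begin{equation}\label{eqspan}
a(e)\in\mathrm{span}\{a(u):u\in B,\ w(u)\le w(e)\}\qquad\text{for all }e\in\Gamma.
\end{equation}
The same holds for $B'$ and $w'$. Labels grow by at most $h$, so
\begin{equation}\label{eqdrift}
-1\le w'(e)-w(e)\le h+1 .
\end{equation}

Fix a multiple $\theta$ of $h$. We compute those entries $M'(u,v)$ of the new band for which $\theta\le w'(u)<\theta+h$. For such an entry, $\theta\le w'(v)<\theta+5h$. By (\ref{eqdrift}), both $u$ and $v$ lie in the window
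\[
\Omega=\{e\in\Gamma:\ \theta-h-1\le w(e)\le\theta+5h\}.
\]
For $e\in\Omega$, let $\bar a(e)$ be the coordinate vector of $a(e)$ in the basis $B$, restricted to $B\cap\Omega$. It is a unit vector if $e\in B$. Otherwise its entries have old slack at most $6h+1<8h$. So all these vectors are known. Put
\[
U=\mathrm{span}\{a(e):e\in B,\ w(e)<\theta-h-1\}.
\]
By (\ref{eqspan}), $U$ contains $a(e)$ for every $e$ with $w(e)<\theta-h-1$. Also by (\ref{eqspan}), for $e\in\Omega$ the vector $\bar a(e)$ gives the unique expansion of $a(e)$ modulo $U$ in terms of $B\cap\Omega$. By (\ref{eqdrift}) and the primed version of (\ref{eqspan}),
\begin{equation}\label{eqU}
U\subseteq\mathrm{span}\{a(e):e\in B',\ w'(e)<\theta\}.
\end{equation}

The expansion of $a(v)$ in the basis $B'$ involves only ports $e$ with $w'(e)<\theta+5h$. By (\ref{eqdrift}), each such port either belongs to $\Omega$ or has $a(e)\in U$. Hence the system
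\begin{equation}\label{eqsys}
\bar a(v)=\sum_{e\in B'\cap\Omega}c_e\,\bar a(e)
\end{equation}
has a solution. The solution need not be unique. For any solution, however, $a(v)-\sum_e c_ea(e)$ lies in $U$. By (\ref{eqU}), the coordinates of this difference in the basis $B'$ vanish at all ports of new weight at least $\theta$. Therefore {\em every} solution of (\ref{eqsys}) has $c_u=M'(u,v)$.

To solve (\ref{eqsys}), let $I=(B\setminus B')\cap\Omega$ and $J=(B'\setminus B)\cap\Omega$. The equations indexed by $I$ involve only the unknowns indexed by $J$, because the other vectors on the right are unit vectors supported outside $I$. Solve these equations for all required $v$ together. The remaining unknowns are then given by one product of matrices of sizes at most $|\Omega|\times|J|$ and $|J|\times|\Omega|$. The window thus costs $O(|\Omega|^2(1+|I|+|J|)^\gamma)$.

Every port of $I\cup J$ was committed during the call. At that moment its label lay in $[\theta-h-1,\theta+6h+1]$, which contains $7h+3\le10h$ integers. A commit that adds $g$ paths involves $g$ ports of each label. Hence $|I|+|J|\le\rho_k$.

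Finally, sort the ports by weight and treat only the nonempty windows. Each port lies in at most eight windows, so $\sum_\theta|\Omega|^2=O(n^2)$.
\end{IEEEproof}

\begin{lemma}\label{ltime}
If a flow of value $K$ has a labeling at time $t$, then $t(C-K)\le8LC$. If $t>9Ln$, a separating set that no arc leaves can be found from the flow and the labels alone.
\end{lemma}

\begin{IEEEproof}
We may assume $t>L$. For $e\in P_k$ put $d(e)=\ell(e)+k$. Starts have $d=t$ and ends have $d=L$. So the sets $Z_\theta=\{e:d(e)\ge\theta\}$ are separating for $L<\theta\le t$.

Consider an arc $(u,v)$ of $M_k$. The port $u$ lies in $P_{k-1}$ if it is unused and in $P_k$ if it is used. The opposite holds for $v$. Hence $d(v)\ge d(u)-j$, where $j\le2$ is the number of used ports among $u$ and $v$. It follows that every arc leaving $Z_\theta$ has a used endpoint with $d\in[\theta-2,\theta+1]$.

Let $z_\theta$ be the number of used ports with $d$ in this interval. The nonzero entries of $M(Z_\theta,\bar Z_\theta)$ are covered by $z_\theta$ rows and columns. Proposition~\ref{pcut} gives $C-K\le z_\theta$, and summing over $\theta$ gives
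\[
(t-L)(C-K)\le\sum_\theta z_\theta\le4(L+1)K\le8LK .
\]
Thus $t(C-K)\le8LK+L(C-K)\le8LC$. If $t>9Ln$, then $t-L>8LK$, so some $z_\theta$ is zero. No arc leaves the corresponding set $Z_\theta$.
\end{IEEEproof}

We now turn to the randomized algorithm.

\begin{theorem}\label{th2}
The randomized algorithm identifies $C$ LI paths and an $S$--$D$ cut of value $C$. Its output is always correct, and its expected number of operations is $\tO(\Lambda n^2C^{\omega-2})$. If it is instead stopped at the first trial with $K<\kappa$, without computing the tableau, it uses $\tO(C|E|+NC^{\omega-1})$ expected operations and finds $C$ LI paths with probability $1-O(1/(\Lambda n))$.
\end{theorem}

If every layer is a single node, then $C=\min_i\rank T_i$. So the worst-case bound $\tO(\Lambda n^\omega)$ cannot be improved by a polynomial factor without a faster way to decide whether $\Lambda-1$ given $n\times n$ matrices are all nonsingular.

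\begin{IEEEproof}
We first show that Step 2 is always possible. Suppose that
\[
H_{k-1}(X_{k-1},J)=A_k(X_{k-1},P_k)\,\Xi_k\,H_k(P_k,J)
\]
is nonsingular, as it is for $k=0$. Some term in the Cauchy--Binet expansion of its determinant is nonzero, so a suitable $X_k$ exists. Any suitable $X_k$ makes $H_k(X_k,J)$ nonsingular, and the induction continues. Each trial thus produces a flow of value $K$. In particular $K\le C$, so $\kappa$ never exceeds $2C$.

Let $K^*=\min\{\kappa,C\}$. Theorem~\ref{th1} gives a flow of value $C$. Choosing subsets one layer at a time, as in a commit, gives a flow of value $K^*$. Expand the leading $K^*\times K^*$ minor of $H_{-1}$ by the Cauchy--Binet formula. Each flow $X$ of value $K^*$ contributes a nonzero multiple of $\prod_{e\in X}\xi_e$, and there are no other terms. These monomials are distinct, so the minor is a nonzero polynomial of degree at most $(L+1)n$. By the Schwartz--Zippel lemma \cite{gg}, it vanishes with probability at most
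\[
(L+1)n/|\mathbf F|\le2/(\Lambda n)^2\le1/2 .
\]

Otherwise $K=K^*$. In that case, either $\kappa$ is doubled, or $K=C$ and the algorithm stops by Proposition~\ref{pcut}. The expected number of trials is therefore $O(1+\log C)$. Whenever the algorithm stops, the ports reachable from the starts form a separating set that no arc leaves. Proposition~\ref{pcut} then shows that $K=C$ and supplies the cut.

The variant without the tableau makes $O(1+\log C)$ trials. It errs only if $K<K^*$ in one of them. The operations are counted in Proposition~\ref{prand}.
\end{IEEEproof}

\subsection{Algorithm Complexity}

\begin{proposition}\label{pdet}
The deterministic algorithm uses $\tO(Ln^2\min\{C,\mu^\gamma\sqrt{LC}\})$ operations.
\end{proposition}

\begin{IEEEproof}
At time $t$, a path of $j$ arcs from a start to an end has total slack $j-t$. An active call $\Adv(\tau)$ begins with such a path for which $j-t<\tau$. If the call left the flow unchanged, this path would have negative slack at time $t+\tau$. So every active call adds at least one path. Moreover, $j\ge L$ for every such path, so an active call with $\tau=1$ has $t\ge L$.

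Step 1 and the copying of a band cost $\tO(Ln^2)$. We charge each inactive call to its parent, which is active. There are $O(\log(Ln))$ values of $\tau$, and we treat them separately.

For fixed $\tau$, calls begin at multiples of $\tau$. Let $F_i$ be the number of paths added by the call that begins at time $i\tau$, with $F_i=0$ if there is no such call. For every power of two $r$, Lemma~\ref{ltime} gives
\begin{equation}\label{eqtail}
\sum_{r\le i<2r}F_i\le\frac{8LC}{r\tau}.
\end{equation}
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eqcs}
\sum_{r\le i<2r}\sqrt{\tau F_i}\le\sqrt{8LC}.
\end{equation}

Let $\tau\ge2$. We have $|B_k\triangle B_k'|\le4C$ and $\gamma\le1/2$. By Lemma~\ref{lband}, an active call therefore costs $\tO(Ln^2\min\{\tau F_i,C\}^{1/2})$, apart from its recursive calls. For $i=0$ we use the bound $\sqrt C$, and for $i\ge1$ we use (\ref{eqcs}). The total is $\tO(Ln^2\sqrt{LC})$.

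Let $\tau=1$. Only the ranges with $r>L/2$ contain active calls. By Lemma~\ref{lblock}, the cost of such a range is $\tO(Ln^2)$ times
\[
\sum_{r\le i<2r}\sqrt{F_i}\,\min\{L,\sqrt{F_i}\}^\gamma .
\]
By (\ref{eqcs}), this sum is at most $L^\gamma\sqrt{8LC}$. By (\ref{eqtail}) and H\"older's inequality, it is also at most
\[
r^{(1-\gamma)/2}\left(\frac{8LC}{r}\right)^{(1+\gamma)/2}
=\sqrt{8LC}\left(\frac{8LC}{r^2}\right)^{\gamma/2}
=O\!\left(\sqrt{LC}\,(C/L)^{\gamma/2}\right).
\]
Since $L=\Theta(\Lambda)$, this proves the bound $\tO(Ln^2\mu^\gamma\sqrt{LC})$.

For the other bound, note that each $\tau$ has at most $C$ active calls. All runs of \Blk{} together cost $\tO(Ln^2C)$ by Lemma~\ref{lblock}. One band update costs $\tO(n^2(L+\sum_k|B_k\triangle B_k'|))$. By Lemma~\ref{ltime}, the $j$th path from the last is added at time at most $8LC/j$, so it accounts for $O(LC/j)$ committed ports. For fixed $\tau$, the sum of $\sum_k|B_k\triangle B_k'|$ over all updates is therefore $\tO(LC)$. This proves the bound $\tO(Ln^2C)$.

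To turn the final flow into paths, we find one perfect matching per layer. Each costs $O(C^{5/2})$ \cite{hk}, which is within both bounds.
\end{IEEEproof}

\begin{proposition}\label{prand}
A trial of the randomized algorithm uses $\tO(Ln^2C^\gamma)$ expected operations. Without the tableau, it can be carried out in $\tO(C|E|+NC^{\omega-1})$ expected operations.
\end{proposition}

\begin{IEEEproof}
Recall that $\kappa\le2C$, and that $|P_k|\ge C$ for all $k$. Each product in Step 1 costs $O(n^2C^\gamma)$, and so does each block of the tableau. Step 2 costs $\tO(\sum_k|P_k|C^{\omega-1})=\tO(NC^{\omega-1})$ in expectation, which is at most $\tO(Ln^2C^\gamma)$. The perfect matchings that turn the flow into paths cost $\tO(C^\omega)$ each in expectation \cite{harvey}.

For the second bound, multiply by the matrices $T_i$ entry by entry, at total cost $O(C|E|+CN)$. An $a\times c$ Cauchy matrix can be applied to a vector in $\tO(a+c)$ operations by fast multipoint evaluation \cite{gg}. So the products with the $R_i$ cost $\tO(CN)$ in all. The product with $A_0$ and the elimination in $H_{-1}$ cost $O(|P_0|C^{\omega-1})$.
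\end{IEEEproof}

\section{Conclusions}\label{sec3}

With randomization, a capacity-achieving one-symbol relaying scheme and a minimum cut can be found, without error, for essentially the cost of one Gaussian elimination per layer. Without randomization, we have lowered the cost for a bounded number of layers from $\tO(n^{2.62})$ to $\tO(n^{2.5})$, and obtained a polynomial gain whenever $\Lambda\le n^{1-\epsilon}$.

We have not reached $\tO(\Lambda n^\omega)$ deterministically, and for $\Lambda\ge n$ our deterministic worst-case bound is no better than that of \cite{giz}. Such a result would include a derandomization of Harvey's algorithm for square matrices. The present method cannot go below the exponent $5/2$ through faster matrix multiplication alone, because it reads the whole band in each of up to $\Theta(\sqrt n)$ phases.

\end{document}
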